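\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,mathrsfs,enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\DA}{\mathscr D(A)}
\newcommand{\PP}{\mathbb P}
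\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[3D primitive equations with jumps]{Global well-posedness and the large deviation threshold for 3D primitive equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional viscous primitive equations with multiplicative jump noise are globally well posed in $H^1$ under second-moment conditions on the small jumps alone. Neither higher moments nor conditions on the baroclinic mode are needed. For small noise of linear growth, we show that a large deviation principle with a good rate function holds in the strong path topology if and only if no control of finite entropy makes the skeleton equation explode. The least entropy of an explosion is the exponential rate of the event that the $H^1$ energy is large. We exclude explosion for a class of coefficients that includes Lipschitz Nemytskii operators. We also construct an affine coefficient of finite intensity for which the stochastic equation is globally well posed, the skeleton equation explodes, and no such large deviation principle holds.
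\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The primitive equations}
Let $\cD\subset\mathbb R^2$ be a smooth bounded domain and let $\cO=\cD\times(-h,0)$. In the hydrostatic model of the ocean, the horizontal velocity $v$, vertical velocity $w$, pressure $\Pi$ and temperature $T$ of a flow subject to random jumps satisfy
\begin{equation}\label{eq:model}
\begin{cases}
\mathrm dv+\big((v\cdot\nabla)v+wv_z+fv^\perp+\nabla\Pi-\Delta_3v\big)\dd t=\displaystyle\int_EG_1(u(t-),\xi)\,\tilde\eta(\mathrm dt,\mathrm d\xi),\\
\Pi_z+T=0,\qquad \dv v+w_z=0,\\
\mathrm dT+\big(v\cdot\nabla T+wT_z-\Delta_3T\big)\dd t=\displaystyle\int_EG_2(u(t-),\xi)\,\tilde\eta(\mathrm dt,\mathrm d\xi).
\end{cases}
\end{equation}
We write $u=(v,T)$ and $G=(G_1,G_2)$. The operators $\nabla,\dv,\Delta$ are horizontal, $\nabla_3,\Delta_3$ act in all three variables, and $f\in C^\infty(\overline\cD)$ is the Coriolis parameter. The noise is a compensated Poisson random measure $\tilde\eta=\eta-\mathrm dt\otimes\nu$, with $\nu$ a $\sigma$-finite measure on a locally compact Polish space $E$.

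Without noise, global strong solutions were obtained by Cao and Titi \cite{CT}, Kobelkov \cite{Kob}, and Kukavica and Ziane \cite{KZ}. The proof in \cite{CT} passes through an $L^6$ bound for the baroclinic mode $\widetilde v=v-\overline v$, where $\overline v$ is the vertical mean.

\subsection{Stochastic primitive equations}
For multiplicative Wiener noise, global well-posedness is due to Debussche, Glatt-Holtz, Temam and Ziane \cite{DGTZ}. It was extended to gradient-dependent and transport noise by Brze\'zniak and Slav\'ik \cite{BS} and by Agresti, Hieber, Hussein and Saal \cite{AHHS}. The corresponding large deviation principles were proved by Dong, Zhai and Zhang \cite{DZZ}, Slav\'ik \cite{Sl}, and Agresti and Theewis \cite{AT}.

For two-dimensional fluids with jumps, Brze\'zniak, Peng and Zhai \cite{BPZ} and Peng, Yang and Zhai \cite{PYZ} showed that second moments of the noise coefficient suffice for well-posedness. The first of these papers also proves a large deviation principle for strong solutions.

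The closest work to ours is that of Shen, Li and Sun \cite{SLS}, who treat \eqref{eq:model}. Their global existence theorem \cite[Theorem~1.3]{SLS} requires moments of $G$ of orders $2,4,6$ in $H^1$, separate $L^2$ growth bounds for $G_1$ and $G_2$, and
\begin{equation}\label{eq:SLS}
\int_E|\widetilde{G_1}(u,\xi)|_{L^6}^q\,\nu(\mathrm d\xi)\le C(1+|\widetilde v|_{L^6}^q),\qquad q=2,6.
\end{equation}
Their large deviation principle \cite[Theorem~1.4]{SLS} also requires a Gaussian exponential moment and a joint bound for the barotropic and vertical energies. Condition \eqref{eq:SLS} already fails for multiplication of $v$ by a nonconstant function of depth. We remove these restrictions from the well-posedness theorem, and we characterize the coefficients of linear growth for which the large deviation principle holds.

\subsection{Main results}
Let $H$ and $V$ be the $L^2$ and $H^1$ state spaces and $A$ the dissipation operator; see Section \ref{sec:frame}. Put
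\[
\Upsilon_t=D([0,t];V)\cap L^2(0,t;\DA),\qquad
\cE_t(u)=\Big(\sup_{s\le t}\|u(s)\|_V^2+\int_0^t|Au|_2^2\dd s\Big)^{1/2}.
\]
As in \cite{SLS}, $\Upsilon_t$ carries the Skorokhod $J_1$ topology together with the norm topology of $L^2(0,t;\DA)$. The function $\cE_t$ is continuous on it, and we call a set \emph{bounded} if $\cE_t$ is bounded there.

Assumption \ref{as:W} consists of second-moment growth bounds in $H$ and $V$ and the local Lipschitz condition of \cite{SLS}. It allows in addition large jumps of finite intensity, on which nothing but measurability is imposed.

\begin{theorem}[Global well-posedness]\label{th:global}
Under Assumption \ref{as:W}, equation \eqref{eq:spde} has a unique global pathwise solution for every $\mathcal F_0$-measurable $V$-valued initial datum. In particular, $\cE_\cT(u)<\infty$ almost surely for every $\cT>0$.
\end{theorem}

This contains \cite[Theorem~1.3]{SLS}. It also covers stable noise of any index in $(0,2)$.

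Now fix $\cT>0$ and $u_0\in V$. Let $u^\eps$ be the solution of \eqref{eq:model} with coefficient $\eps G$ and intensity $\eps^{-1}\nu$. A \emph{control} is a Borel function $g\ge0$ on $[0,\cT]\times E$ with finite entropy
\[
\cL(g)=\int_0^\cT\!\int_El(g)\dd\nu\dd t,\qquad l(s)=s\log s-s+1 .
\]
Assumption \ref{as:L} asks for linear growth in $H$ and $V$ and a local Lipschitz bound, with an envelope having all linear exponential moments. It contains no structural condition. Under it the skeleton equation \eqref{eq:skel} has a unique maximal solution $u^g$. We call $g$ \emph{regular} if $u^g$ exists on $[0,\cT]$, and \emph{explosive} otherwise. With $\inf\varnothing=\infty$, define
\[
I(\phi)=\inf\{\cL(g):g\text{ regular},\ u^g=\phi\},\qquad
c_*=\inf\{\cL(g):g\text{ explosive}\},
\]
and write $I(\mathsf S)=\inf_{\mathsf S}I$.

\begin{theorem}[Large deviation threshold]\label{th:threshold}
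Let Assumption \ref{as:L} hold. Then $I$ is lower semicontinuous on $\Upsilon_\cT$, we have $0<c_*\le\infty$, and the following statements hold.
\begin{enumerate}
\item For every open set $\mathsf O$, $\ \liminf_{\eps\to0}\eps\log\PP(u^\eps\in\mathsf O)\ge-I(\mathsf O)$.
\item For every closed set $\mathsf C$, $\ \limsup_{\eps\to0}\eps\log\PP(u^\eps\in\mathsf C)\le-\min\{I(\mathsf C),c_*\}$. If $\mathsf C$ is bounded, the right side may be replaced by $-I(\mathsf C)$.
\item The tail of the energy satisfies
\[
\lim_{r\to\infty}\liminf_{\eps\to0}\eps\log\PP(\cE_\cT(u^\eps)>r)
=\lim_{r\to\infty}\limsup_{\eps\to0}\eps\log\PP(\cE_\cT(u^\eps)>r)=-c_*.
\]
\item The family $\{u^\eps\}$ satisfies a large deviation principle on $\Upsilon_\cT$ with speed $\eps^{-1}$ and a good rate function if and only if $c_*=\infty$. The rate function is then $I$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem~1.4]{SLS} imply Assumption \ref{as:L}, and they give $c_*=\infty$ by \cite[Lemma~5.11]{SLS}. That theorem is therefore a case of (4). Our next result gives a different sufficient condition. Assumption \ref{as:S} asks for linear growth of $G$ in one space $L^p$, $3\le p\le6$, and for linear growth of $\partial_zG$ in $L^2$. It allows the barotropic mode, the baroclinic mode and the temperature to drive one another.

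\begin{theorem}[Large deviation principle]\label{th:ldp}
Under Assumptions \ref{as:L} and \ref{as:S}, $c_*=\infty$. Hence $\{u^\eps\}$ satisfies the large deviation principle on $\Upsilon_\cT$ with good rate function $I$. This applies to all the Lipschitz Nemytskii coefficients of Example \ref{ex:nem}.
\end{theorem}

In contrast to Theorem \ref{th:global}, some structure is necessary here.

\begin{theorem}[Failure of the large deviation principle]\label{th:fail}
Let $u_0=0$ and $\cT>0$. There exist a countable set $E$, a finite measure $\nu$ and a coefficient $G=(G_1,0)$, affine in $v$ and independent of $T$, with the following properties. Assumption \ref{as:L} holds with a constant envelope,
\[
\sup_{\xi\in E}|G(u,\xi)|_{L^p}\le C_p(1+|\widetilde v|_{L^p})\qquad\text{for all }2\le p<\infty,
\]
and $c_*<\infty$. Thus every $u^\eps$ is a global strong solution, but $\{u^\eps\}$ satisfies no large deviation principle on $\Upsilon_\cT$ with speed $\eps^{-1}$ and a good rate function.
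\end{theorem}

So the bound on $\partial_zG$ cannot be deleted from Theorem \ref{th:ldp}. The example also satisfies items (1)--(4) of \cite[Assumption~5.8]{SLS}, so item (5) cannot simply be deleted there. We do not decide whether the $L^p$ bound in Theorem \ref{th:ldp} is needed.

\subsection{Proof strategy}
We use four Lyapunov functionals, controlling in turn the norms of $u$ in $L^2$ and $L^p$, of $u_z$ in $L^2$, and of $u$ in $V$. This order of estimates goes back to \cite{CT}. Estimating the full velocity in $L^p$ through the two-dimensional pressure follows \cite{Kob,KZ} and especially Cao, Li and Titi \cite{CLT}. The point for jump noise is that each of our functionals grows quadratically and has a bounded second derivative on $V$. Every It\^o correction is then controlled by $\int\!\int\|G\|_V^2\dd\nu\dd t$, which is finite after the first estimate. Solutions are built from approximations with finitely many jumps, as in Dong and Xie \cite{DX}. As in \cite{AHHS,SLS}, the bounds hold in probability.

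For large deviations we use the variational formula of Budhiraja, Dupuis and Maroulas \cite{BDM} and the linear correctors of \cite{BPZ,DZZ,SLS}. Our comparison lemma adapts the two-level energy argument of \cite[Section~5]{SLS}. It needs a bound on only one of the two paths, so it remains usable when some controls explode. Large deviations for equations whose solutions themselves explode were studied by Azencott \cite{Az} and Gautier \cite{Ga}. Here the stochastic equation never explodes.

Theorem \ref{th:fail} exploits the fact that Poisson controls need not be square integrable in time. In a thin vertical column, the term $wv_z$ amplifies the $H^1$ norm of a small perturbation. The noise coefficient uses the result to seed a thinner column, and the entropy costs of the steps are summable. Building a singularity layer by layer while absorbing errors in a force is in the spirit of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}.

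\subsection{Organisation of the paper}
Section \ref{sec:frame} fixes notation and Section \ref{sec:det} contains the deterministic estimates. Theorem \ref{th:global} is proved in Section \ref{sec:wp}, Theorems \ref{th:threshold} and \ref{th:ldp} in Section \ref{sec:ldp}, and Theorem \ref{th:fail} in Section \ref{sec:fail}.

\section{Mathematical framework}\label{sec:frame}

\subsection{Functional spaces and abstract functionals}
Let $\Gamma_u,\Gamma_b,\Gamma_l$ be the top, bottom and side of $\cO$, let $\bm n$ be the outer normal of $\cD$, and let $\alpha>0$. As in \cite{CT,SLS}, we impose $w=0$ on $\Gamma_u\cup\Gamma_b$ and
\begin{equation}\label{eq:bc}
\begin{gathered}
v_z=0,\ T_z=-\alpha T\ \text{ on }\Gamma_u,\qquad v_z=0,\ T_z=0\ \text{ on }\Gamma_b,\\
v\cdot\bm n=0,\quad \partial_{\bm n}v\times\bm n=0,\quad \partial_{\bm n}T=0\ \text{ on }\Gamma_l.
\end{gathered}
\end{equation}
Thus $w=\Phi(v):=-\int_{-h}^z\dv v\dd z'$. We write $|\cdot|_q$ for the $L^q$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Set
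\begin{gather*}
H=\{u\in L^2(\cO;\mathbb R^3):\dv\overline v=0,\ \overline v\cdot\bm n=0\},\qquad
V=\{u\in H\cap H^1:v\cdot\bm n=0\text{ on }\Gamma_l\},\\
\|u\|_V^2=|\nabla_3u|_2^2+\alpha|T|_{L^2(\Gamma_u)}^2\asymp\|u\|_{H^1}^2 .
\end{gather*}
If $P_\sigma$ is the Leray projection on $\cD$, the projection onto $H$ is $P_H(v,T)=(P_\sigma\overline v+\widetilde v,T)$. It is bounded on $H^1$ and on $L^q$ for $1<q<\infty$. It satisfies $\partial_zP_H=\partial_z$, and it maps $H^1$ fields with $v\cdot\bm n=0$ on $\Gamma_l$ into $V$.

Let $A$ be the positive self-adjoint operator on $H$ with form $\|\cdot\|_V^2$. It has compact inverse, and $\DA$ consists of the $u\in V\cap H^2$ satisfying \eqref{eq:bc}. Moreover $Au=-P_H\Delta_3u$ and $|Au|_2\asymp\|u\|_{H^2}$. These are standard consequences of elliptic regularity; see \cite[Lemma~2.1]{SLS}. Let $P_m$ be the projection onto the first $m$ eigenvectors. Define
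\[
B(u,\hat u)=P_H\big[(v\cdot\nabla)\hat u+\Phi(v)\hat u_z\big],\qquad
R(u)=P_H\Big(fv^\perp-\nabla\int_{-h}^zT\dd z',\,0\Big),
\]
and $B(u)=B(u,u)$. Then $\langle B(u,\hat u),\hat u\rangle=0$ for $u,\hat u\in\DA$, and $|R(u)|_2\le C\|u\|_V$.

\subsection{Notions of solution}
We work on a stochastic basis satisfying the usual conditions and carrying $\eta$. Let $G:V\times E\to V$ be Borel, and let $E_0\subset E$ satisfy $\nu(E_0)<\infty$. We consider
\begin{equation}\label{eq:spde}
\mathrm du+(Au+B(u)+R(u))\dd t=\int_{E\setminus E_0}\!G(u(t-),\xi)\,\tilde\eta(\mathrm dt,\mathrm d\xi)+\int_{E_0}\!G(u(t-),\xi)\,\eta(\mathrm dt,\mathrm d\xi).
\end{equation}
System \eqref{eq:model} is the case $E_0=\varnothing$.

\begin{definition}
A \emph{global pathwise solution} is an adapted process whose paths lie almost surely in $\Upsilon_\cT$ for every $\cT$, and which satisfies $u(0)=u_0$ and the integrated form of \eqref{eq:spde} in $H$.
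\end{definition}

\subsection{Some inequalities}
Let $\cX_t=C([0,t];V)\cap L^2(0,t;\DA)$, with norm $\cE_t$. We use two standard linear estimates. Both follow from the $V$ energy identity for spectral approximations, the second with the Burkholder--Davis--Gundy inequality. If $y'+Ay=F_1+F_2$, then $y\in\cX_t$ and
\begin{equation}\label{eq:lin}
\cE_t(y)\le C\big(\|y(0)\|_V+\|F_1\|_{L^1(0,t;V)}+\|F_2\|_{L^2(0,t;H)}\big),
\end{equation}
whenever the right side is finite, with $C$ independent of $t$. If $\psi$ is predictable and $\int_0^t\!\int_E\|\psi\|_V^2\dd\nu\dd s<\infty$ almost surely, then the solution of $\mathrm dY+AY\dd t=\int_E\psi\,\mathrm d\tilde\eta$, $Y(0)=0$, has paths in $\Upsilon_t$ and
\begin{equation}\label{eq:conv}
\EE\,\cE_t(Y)^2\le C\,\EE\int_0^t\!\int_E\|\psi\|_V^2\dd\nu\dd s .
\end{equation}

For a field $\phi$ on $\cO$ put $[\phi]=(\int_{-h}^0|\phi|^2\dd z)^{1/2}$ and $\|\phi\|_{(q)}=|[\phi]|_{L^q(\cD)}$. Since $|\nabla[\phi]|\le[\nabla\phi]$, the Gagliardo--Nirenberg inequality on $\cD$ gives
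\begin{equation}\label{eq:GN}
\|\phi\|_{(2q)}^2\le C\|\phi\|_{(q)}\|\phi\|_{H^1}\le C|\phi|_q\|\phi\|_{H^1},\qquad 2\le q<\infty .
\end{equation}
In particular, the norm $|u|_*=\|u\|_{(4)}+\|\nabla_3u\|_{(4)}$ satisfies
\begin{equation}\label{eq:star}
|u|_*^2\le C\|u\|_V|Au|_2,\qquad \int_0^t|u|_*^4\dd s\le C\cE_t(u)^4 .
\end{equation}

\begin{lemma}
For $u,\hat u\in\DA$, $\phi\in V$ and $d=u-\hat u$,
\begin{gather}
|B(u,\hat u)|_2\le C|u|_*|\hat u|_*,\qquad |B(u)|_2\le C\big(\|u\|_{(4)}+\|u_z\|_{(4)}\big)|u|_*,\label{eq:B1}\\
|\langle B(u,\hat u),\phi\rangle|\le C\min\{|u|_*\|\hat u\|_V,\ \|u\|_V|\hat u|_*\}\,\|\phi\|_{(4)},\label{eq:B2}\\
2|\langle B(u)-B(\hat u)+R(d),d\rangle|\le\|d\|_V^2+C(1+|\hat u|_*^4)|d|_2^2.\label{eq:B3}
\end{gather}
\end{lemma}
\begin{proof}
We have $\sup_z|v|\le C([v]+[v_z])$ and $\sup_z|\Phi(v)|\le C[\nabla v]$. Hence, pointwise on $\cD$,
\[
\big[(v\cdot\nabla)\hat u+\Phi(v)\hat u_z\big]\le C([v]+[v_z])[\nabla\hat u]+C[\nabla v][\hat u_z].
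\]
H\"older's inequality gives \eqref{eq:B1} and \eqref{eq:B2}. Finally $\langle B(u)-B(\hat u),d\rangle=\langle B(d,\hat u),d\rangle$, whose modulus is at most $C|\hat u|_*|d|_2^{1/2}\|d\|_V^{3/2}$. Young's inequality gives \eqref{eq:B3}.
\end{proof}

The next lemma is a form of Lenglart's inequality.

\begin{lemma}\label{lem:leng}
Let $Z\ge0$ be adapted and c\`adl\`ag, and let $\Lambda\ge0$ be adapted, continuous and nondecreasing. Suppose $Z\le\Lambda+M$ for a local martingale $M$ with $M_0=0$. Then
\[
\PP\Big(\sup_{t\le\cT}Z_t\ge r\Big)\le\frac\lambda r+\PP(\Lambda_\cT\ge\lambda),\qquad r,\lambda>0 .
\]
\end{lemma}
\begin{proof}
Let $\sigma=\inf\{t:\Lambda_t\ge\lambda\}$. Then $\lambda+M_{\cdot\wedge\sigma}$ is a nonnegative local martingale, hence a supermartingale. It dominates $Z$ on $[0,\cT]$ when $\Lambda_\cT<\lambda$. Apply the maximal inequality.
\end{proof}

\section{Energy estimates for the forced equation}\label{sec:det}
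This section concerns the deterministic equation
\begin{equation}\label{eq:forced}
u'+Au+B(u)+R(u)=F.
\end{equation}

\subsection{Four quadratic functionals}
Fix $p\in[3,6]$ and define
\begin{align*}
\Psi_0&=1+|u|_2^2,&D_0&=\|u\|_V^2,&k_0&=1,\\
\Psi_1&=(1+|u|_p^p)^{2/p},&D_1&=\Psi_1^{1-p/2}|u|_{3p}^p,&k_1&=1+D_0,\\
\Psi_2&=\Psi_0+|u_z|_2^2+\alpha|T|_{L^2(\Gamma_u)}^2,&D_2&=\|u_z\|_{H^1}^2,&k_2&=1+D_0+|u|_9^3,\\
\Psi_3&=1+\|u\|_V^2,&D_3&=|Au|_2^2,&k_3&=1+\Psi_2(D_0+D_2).
\end{align*}
The associated norms are
\[
\|\psi\|_{[0]}=|\psi|_2,\qquad\|\psi\|_{[1]}=|\psi|_p,\qquad\|\psi\|_{[2]}=|\psi|_2+|\psi_z|_2,\qquad\|\psi\|_{[3]}=\|\psi\|_V .
\]
Each is at most $C\|\psi\|_V$. For $u,\psi\in V$ we have
\begin{equation}\label{eq:taylor}
|\Psi_j'(u)\psi|\le C\Psi_j(u)^{1/2}\|\psi\|_{[j]},\qquad
0\le\Psi_j(u+\psi)-\Psi_j(u)-\Psi_j'(u)\psi\le C\|\psi\|_{[j]}^2 .
\end{equation}
For $j\ne1$ this is immediate, using the trace inequality in $z$ when $j=2$. The functional $\Psi_1$ is convex, and $\Psi_1'(u)\psi=2\Psi_1^{1-p/2}\int|u|^{p-2}u\cdot\psi$. Concavity of $s\mapsto s^{2/p}$ and H\"older's inequality give
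\[
\Psi_1''(u)(\psi,\psi)\le2(p-1)\Psi_1^{1-p/2}\int_\cO|u|^{p-2}|\psi|^2\le2(p-1)|\psi|_p^2,
\]
which proves \eqref{eq:taylor} for $j=1$.

For a path on $[0,t]$, $t\le\cT$, put $Q_j=\sup_{[0,t]}\Psi_j+\int_0^tD_j$. Since $|u|_9^3\le C(1+\Psi_1^{p/2-1}D_1)$,
\begin{equation}\label{eq:tri}
\int_0^tk_j\dd s\le C_\cT\Big(1+\sum_{i<j}Q_i\Big)^3,\qquad j=0,1,2,3 .
\end{equation}

\begin{proposition}\label{pr:hier}
Let $u\in\cX_t$ solve \eqref{eq:forced} with $F\in L^1(0,t;V)$. Then each $\Psi_j(u)$ is absolutely continuous and
\begin{equation}\label{eq:hier}
\frac{\mathrm d}{\mathrm dt}\Psi_j+cD_j\le Ck_j\Psi_j+\Psi_j'(u)F,\qquad j=0,1,2,3,
\end{equation}
where $c,C>0$ depend only on $\cO,f,\alpha,p$.
\end{proposition}

\begin{proof}
We have $u'\in L^1(0,t;V)+L^2(0,t;H)$. For $j\neq1$ the chain rule follows by applying it to $P_mu$ and letting $m\to\infty$. For $j=1$ it follows from the pointwise chain rule in time and Fubini's theorem. Indeed $|u|^{p-1}|u'|$ is integrable, because $u\in L^\infty(0,t;L^6)$ and $|u|_{10}^5\le C\|u\|_V^4|Au|_2$. The case $j=0$ is the usual energy inequality.

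\emph{The pressure.} Written without the projection, the equation is
\[
u'+(v\cdot\nabla)u+\Phi(v)u_z-\Delta_3u+(fv^\perp+\nabla\Pi,0)=F .
\]
Here $\Pi=\pi-\widetilde S$ with $S=\int_{-h}^zT\dd z'$, and $\pi$ is the function on $\cD$ of mean zero with
\[
\nabla\pi=(\mathrm{Id}-P_\sigma)\big(\Delta\overline v-f\overline v^\perp-\dv\overline{v\otimes v}\big).
\]
Let $\omega=\partial_1\overline v_2-\partial_2\overline v_1$, so that $\Delta\overline v=\nabla^\perp\omega$, and let $\bm t=\bm n^\perp$. By \eqref{eq:bc}, on $\partial\cD$,
\[
\omega=\bm t\cdot\partial_{\bm n}\overline v-\bm n\cdot\partial_{\bm t}\overline v=\overline v\cdot\partial_{\bm t}\bm n .
\]
Thus $\omega-\beta\cdot\overline v\in H_0^1(\cD)$ for a smooth extension $\beta$ of $\partial_{\bm t}\bm n$. For smooth $\phi$ with $\partial_{\bm n}\phi=0$ we obtain
\[
-\int_\cD\pi\Delta\phi=\int_\cD\big(\nabla^\perp(\beta\cdot\overline v)-f\overline v^\perp\big)\cdot\nabla\phi+\int_\cD\overline{v\otimes v}:\nabla^2\phi .
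\]
The Neumann problem satisfies $|\nabla\phi|_2+|\nabla^2\phi|_{p'}\le C|\Delta\phi|_{p'}$. Duality gives $|\pi|_p\le C(\|u\|_V+\|v\|_{(2p)}^2)$. Since $|\widetilde S|_p\le C\|u\|_V$, it follows from \eqref{eq:GN} that
\begin{equation}\label{eq:press}
|\Pi|_p^2\le CD_0\Psi_1 .
\end{equation}

\emph{The $L^p$ estimate.} Test with $|u|^{p-2}u$ and put $Z=\int|u|^{p-2}|\nabla_3u|^2$. The transport and Coriolis terms vanish. By \eqref{eq:bc}, the product of $u$ with its outer normal derivative is nonpositive on $\partial\cO$, so diffusion contributes at least $Z$. After a horizontal integration by parts, the pressure term is at most
\[
C\int_\cO|\Pi||u|^{p-2}|\nabla u|\le\tfrac12Z+C|\Pi|_p^2|u|_p^{p-2}.
\]
Multiplying by $2\Psi_1^{1-p/2}$ and using \eqref{eq:press}, we get
\[
\frac{\mathrm d}{\mathrm dt}\Psi_1+\Psi_1^{1-p/2}Z\le CD_0\Psi_1+\Psi_1'(u)F .
\]
The Sobolev inequality for $|u|^{p/2}$ gives $|u|_{3p}^p\le C(Z+|u|_p^p)$. This proves the case $j=1$.

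\emph{The vertical derivative.} Since $\overline{v_{zz}}=0$, we have $u_{zz}\in H$. Moreover $(\Psi_2-\Psi_0)'(u)\psi=-2\langle u_{zz},\psi\rangle$. Expanding $v$ and $T$ in their vertical eigenfunctions and integrating by parts on $\cD$ gives
\[
-\langle Au,u_{zz}\rangle=|\nabla_3u_z|_2^2+\alpha|\nabla T|_{L^2(\Gamma_u)}^2 .
\]
Integration by parts also gives
\[
\langle B(u),u_{zz}\rangle=\int_\cO(\dv v)|u_z|^2-\int_\cO\big((v_z\cdot\nabla)u\big)\cdot u_z-\alpha\int_{\Gamma_u}(v\cdot\nabla T)T .
\]
In the first two integrals, move the horizontal derivative off $v$ and $u$, using $v\cdot\bm n=v_z\cdot\bm n=0$. For any $\delta>0$ they are then bounded by
\[
C|u|_9|u_z|_{18/7}|\nabla u_z|_2\le C|u|_9|u_z|_2^{2/3}D_2^{2/3}\le\delta D_2+C_\delta|u|_9^3\Psi_2 .
\]
The surface term is at most $\frac\alpha2|\nabla T|_{L^2(\Gamma_u)}^2+C\int_{\Gamma_u}|u|^4$, and
\[
\int_{\Gamma_u}|u|^4\le C\int_\cO|u|^3(|u|+|u_z|)\le C|u|_9^3\Psi_2^{1/2}.
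\]
Finally $|\langle R(u),u_{zz}\rangle|\le\delta D_2+C_\delta D_0$. Taking $\delta$ small and adding the case $j=0$ proves the case $j=2$.

\emph{The $H^1$ estimate.} By \eqref{eq:B1} and \eqref{eq:star},
\[
2|B(u)+R(u)|_2|Au|_2\le|Au|_2^2+C\big(1+\|u\|_{(4)}^4+\|u_z\|_{(4)}^4\big)\|u\|_V^2 .
\]
The bracket is at most $Ck_3$ by \eqref{eq:GN}. Testing with $Au$ proves the case $j=3$.
\end{proof}

\subsection{Local and global solutions}
Let $F:[0,\cT]\times V\to V$ be Borel. Suppose that for every $r$ there is $a_r\in L^1(0,\cT)$ with
\begin{equation}\label{eq:Floc}
\|F(t,u)\|_V\le a_r(t),\quad|F(t,u)-F(t,\hat u)|_2\le a_r(t)|u-\hat u|_2\qquad\text{if }\|u\|_V,\|\hat u\|_V\le r .
\end{equation}

\begin{lemma}\label{lem:local}
For every $u_0\in V$, equation \eqref{eq:forced} with right side $F(t,u)$ has a unique maximal solution. Either $u\in\cX_\cT$, or there is $t^*\in(0,\cT]$ such that $u\in\cX_t$ for $t<t^*$ and $\cE_t(u)\to\infty$ as $t\uparrow t^*$.
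\end{lemma}
\begin{proof}
Put $u^*(s)=e^{-sA}u_0$, $r=\|u_0\|_V+1$ and $\mu(t)=(\int_0^t|u^*|_*^4)^{1/4}$. For $\rho\le1$, consider the set of $u\in C([0,t];H)$ with $\cE_t(u-u^*)\le\rho$. By weak lower semicontinuity it is complete for the norm $\|u\|_{\rm w}=\sup_{[0,t]}|u|_2+\|u\|_{L^2(0,t;V)}$. Let $\mathcal Su$ solve $y'+Ay=F(\cdot,u)-B(u)-R(u)$ with $y(0)=u_0$. By \eqref{eq:lin}, \eqref{eq:star} and \eqref{eq:B1}, we have $\mathcal Su\in\cX_t$ and
\[
\cE_t(\mathcal Su-u^*)\le C\Big((\rho+\mu(t))^2+rt^{1/2}+\int_0^ta_r\Big).
\]
The $H$ energy identity, \eqref{eq:B2} and $\int_0^t\|\phi\|_{(4)}^4\le C\|\phi\|_{\rm w}^4$ give
\[
\|\mathcal Su-\mathcal S\hat u\|_{\rm w}\le C\Big(\rho+\mu(t)+t^{1/2}+\int_0^ta_r\Big)\|u-\hat u\|_{\rm w}.
\]
Choosing first $\rho$ and then $t$ small makes $\mathcal S$ a contraction of this set. Uniqueness follows from \eqref{eq:B3} and Gr\"onwall's inequality. If $\cE_t(u)$ stays bounded up to the maximal time, then $F-B(u)-R(u)\in L^1V+L^2H$ up to that time. By \eqref{eq:lin}, $u$ has a limit in $V$ there, and it can be continued unless that time is $\cT$.
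\end{proof}

\begin{corollary}\label{cor:glob}
In each of the following cases the solution lies in $\cX_\cT$, with a bound that is uniform for $u_0$ in bounded subsets of $V$.
\begin{enumerate}
\item $|F(t,u)|_2\le C(1+\|u\|_V)$ and $\|F(t,u)\|_V\le\Theta(|u|_2)(1+\|u\|_V)$, with $\Theta$ nondecreasing.
\item For some $a\in L^1(0,\cT)$, we have $\|F(t,u)\|_{[j]}\le a(t)\Psi_j^{1/2}$ for $j=0,1,3$, and $\|F(t,u)\|_{[2]}\le a(t)(\Psi_1\Psi_2)^{1/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), $\Psi_0'(u)F\le\frac c2D_0+C\Psi_0$, so $Q_0$ is bounded on the existence interval. Hence so is $\int\|F\|_V\dd t$, and $\Psi_j'(u)F\le C\|F\|_V\Psi_j$ by \eqref{eq:taylor}. In case (2), $\Psi_j'(u)F\le Ca\Psi_j$, with an additional factor $Q_1^{1/2}$ when $j=2$. In both cases \eqref{eq:tri}, \eqref{eq:hier} and Gr\"onwall's inequality bound $Q_0,Q_1,Q_2,Q_3$ in turn.
\end{proof}

\section{Pathwise solutions and global well-posedness}\label{sec:wp}

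\begin{assumption}\label{as:W}
There are constants $\kappa<2$, $C$ and $C_r$, and a nondecreasing function $\Theta:[0,\infty)\to[0,\infty)$, such that for $u,\hat u\in V$,
\begin{align}
\int_{E\setminus E_0}|G(u,\xi)|_2^2\,\nu(\mathrm d\xi)&\le C(1+|u|_2^2)+\kappa\|u\|_V^2,\label{eq:W1}\\
\int_{E\setminus E_0}\|G(u,\xi)\|_V^2\,\nu(\mathrm d\xi)&\le\Theta(|u|_2)(1+\|u\|_V^2),\label{eq:W2}\\
\int_{E\setminus E_0}|G(u,\xi)-G(\hat u,\xi)|_2^2\,\nu(\mathrm d\xi)&\le C_r|u-\hat u|_2^2\qquad\text{if }\|u\|_V,\|\hat u\|_V\le r.\label{eq:W3}
\end{align}
\end{assumption}

Until the last step of the proof we take $E_0=\varnothing$. Any $p\in[3,6]$ may be used in $\Psi_1$.

\subsection{Approximation by finitely many jumps}
Choose $E_n\uparrow E$, $n\ge1$, with $\nu(E_n)<\infty$. The drift $F_n(u)=-\int_{E_n}G(u,\xi)\,\nu(\mathrm d\xi)$ satisfies \eqref{eq:Floc} and Corollary \ref{cor:glob}(1), with constants depending on $n$. So \eqref{eq:forced} with this drift defines a global flow. By \eqref{eq:B3} the flow is continuous from $V$ to $C([0,\cT];H)$, hence Borel with values in $V$. Follow this flow between the atoms of $\eta$ with marks in $E_n$, and add $G(u(t-),\xi)$ at each such atom $(t,\xi)$. This defines an adapted global solution $u^n$ of \eqref{eq:spde} with coefficient $\one_{E_n}G$.

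\begin{lemma}\label{lem:tight}
For every $\cT$, $\ \lim_{r\to\infty}\sup_n\PP(\cE_\cT(u^n)>r)=0$.
\end{lemma}
\begin{proof}
We drop $n$. Let $W_j(t)=\exp(-C\int_0^tk_j)$ with $C$ as in \eqref{eq:hier}. Integrate \eqref{eq:hier} between jumps and add the jumps of $\Psi_j$. This gives
\begin{equation}\label{eq:ito}
\begin{split}
W_j(t)\Psi_j(u(t))+c\int_0^tW_jD_j\dd s\le{}&\Psi_j(u_0)+M_j(t)\\
&+\int_0^t\!\int_{E_n}W_j\big[\Psi_j(u+G)-\Psi_j(u)-\Psi_j'(u)G\big]\dd\nu\dd s,
\end{split}
\end{equation}
where $M_j=\int_0^\cdot\!\int_{E_n}W_j[\Psi_j(u_-+G)-\Psi_j(u_-)]\dd\tilde\eta$. The integrand of $M_j$ is at most $C(\Psi_3(u_-)+\|G\|_V^2)$ in modulus. Hence $M_j$ is a local martingale by \eqref{eq:W2}.

For $j=0$ we keep the exact constants. The dissipation is $2D_0$, the bracket in \eqref{eq:ito} is $|G|_2^2$, and $2|\langle R(u),u\rangle|\le\frac{2-\kappa}2D_0+C\Psi_0$. By \eqref{eq:W1}, for a larger $C$ in $W_0$,
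\[
W_0(t)\Psi_0(u(t))+\frac{2-\kappa}2\int_0^tW_0D_0\dd s\le\Psi_0(u_0)+M_0(t).
\]
Lemma \ref{lem:leng} shows that $Q_0$ is bounded in probability, uniformly in $n$. By \eqref{eq:W2}, so is $\Lambda_\cT$, where $\Lambda_t=\int_0^t\!\int_E\|G(u,\xi)\|_V^2\dd\nu\dd s$.

For $j\ge1$ the last term in \eqref{eq:ito} is at most $C\Lambda_t$ by \eqref{eq:taylor}. By Lemma \ref{lem:leng}, $W_j(\cT)Q_j$ is bounded in probability, uniformly in $n$. By \eqref{eq:tri} and induction on $j$, so are $W_j(\cT)^{-1}$ and $Q_j$. The case $j=3$ is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th:global}}
\emph{Convergence.} The ball $\{\|u\|_V\le r\}$ is compact in $H$. By \eqref{eq:W3}, its image under $u\mapsto G(u,\cdot)$ is compact in $L^2(\nu;H)$. Therefore
\[
\omega_r(n):=\sup_{\|u\|_V\le r}\int_{E\setminus E_n}|G(u,\xi)|_2^2\,\nu(\mathrm d\xi)\to0 .
\]
Let $m>n$, $d=u^n-u^m$ and $\tau=\inf\{t:\cE_t(u^n)\vee\cE_t(u^m)>r\}\wedge\cT$. On $(0,\tau]$ the noise coefficient $\psi=\one_{E_n}G(u^n_-)-\one_{E_m}G(u^m_-)$ of $d$ satisfies
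\begin{equation}\label{eq:noisediff}
\int_E|\psi|_2^2\dd\nu\le2C_r|d_-|_2^2+2\omega_r(n).
\end{equation}
Put $W(t)=\exp(-\int_0^t[C(1+|u^m|_*^4)+2C_r]\dd s)$, with $C$ from \eqref{eq:B3}. By \eqref{eq:star}, $W(\tau)\ge c_r$ for a deterministic $c_r>0$. It\^o's formula in $H$ and \eqref{eq:B3} give
\[
(W|d|_2^2)(t\wedge\tau)\le2\cT\omega_r(n)+M(t)
\]
for a local martingale $M$ with $M(0)=0$. Lemma \ref{lem:leng} yields
\[
\PP\Big(\sup_{t\le\cT}|d|_2^2\ge\rho\Big)\le\frac{2\cT\omega_r(n)}{c_r\rho}+2\sup_i\PP(\cE_\cT(u^i)>r).
\]
By Lemma \ref{lem:tight}, $u^n$ converges in probability, uniformly on $[0,\cT]$ in $H$, to an adapted $H$-valued c\`adl\`ag process $u$. Lower semicontinuity and Fatou's lemma along an almost surely convergent subsequence give $\cE_\cT(u)<\infty$ almost surely.

\emph{The equation.} Since $\|\phi\|_V^2\le|\phi|_2|A\phi|_2$, we have $u^n\to u$ in $L^2(0,\cT;V)$ in probability. By \eqref{eq:star}, $\int_0^\cT|u^n-u|_*^2\to0$ in probability. Hence $B(u^n)\to B(u)$ in $L^1(0,\cT;H)$ in probability by \eqref{eq:B1}. The left limits of $u$ in $H$ are bounded in $V$, and they form a predictable $V$-valued process. Estimate \eqref{eq:noisediff} holds with $G(u_-)$ in place of $\one_{E_m}G(u^m_-)$, so the stochastic integrals converge in probability in $H$. Thus $u$ satisfies \eqref{eq:spde} in $V'$. Almost surely, $B(u)+R(u)\in L^2(0,\cT;H)$ and $\int_0^\cT\!\int_E\|G(u_-,\xi)\|_V^2\dd\nu\dd t<\infty$. Linear uniqueness, \eqref{eq:lin} and \eqref{eq:conv} show that $u\in\Upsilon_\cT$.

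\emph{Uniqueness.} For the difference of two solutions, the first step applies with $\omega_r(n)$ replaced by zero. Let $r\to\infty$.

\emph{Large jumps.} Let $E_0$ be general. Put $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the times of the atoms with marks in $E_0$. They do not accumulate. The result just proved needs no moments of the initial datum, so it applies on the basis shifted by $\sigma_i$, with initial value $u(\sigma_i)$. Follow that solution on $[\sigma_i,\sigma_{i+1})$ and add the prescribed jump at $\sigma_{i+1}$. Induction gives existence and uniqueness. \qed

\begin{remark}\label{rk:map}
Let $u_0$ be deterministic and $E_0=\varnothing$. Each $u^n$ is a fixed Borel function of $\eta$, and the Polish space $\Upsilon_\cT$ injects continuously into $L^2(0,\cT;H)$. Passing to an almost surely convergent subsequence, we find that $u=\mathcal G(\eta)$ for a Borel map $\mathcal G$ into $\Upsilon_\cT$ that does not depend on the stochastic basis.
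\end{remark}

\section{Large deviation principle}\label{sec:ldp}
In this section $E_0=\varnothing$, $\nu$ is finite on compact sets, and $u_0\in V$ and $\cT$ are fixed.

\subsection{Assumptions and examples}
\begin{assumption}\label{as:L}
There is $0\le L\in L^2(\nu)$ with $\int_{\{L>1\}}e^{\lambda L}\dd\nu<\infty$ for every $\lambda>0$, such that
\begin{gather*}
|G(u,\xi)|_2\le L(\xi)(1+|u|_2),\qquad\|G(u,\xi)\|_V\le L(\xi)(1+\|u\|_V),\\
|G(u,\xi)-G(\hat u,\xi)|_2\le C_rL(\xi)|u-\hat u|_2\qquad\text{if }\|u\|_V,\|\hat u\|_V\le r .
\end{gather*}
\end{assumption}

This implies Assumption \ref{as:W} and is in force throughout the section. The next assumption is used only for Theorem \ref{th:ldp}.

\begin{assumption}\label{as:S}
For some $p\in[3,6]$,
\[
|G(u,\xi)|_p\le L(\xi)(1+|u|_p),\qquad|\partial_zG(u,\xi)|_2\le L(\xi)(1+|u|_p+|u_z|_2).
\]
\end{assumption}

\begin{example}\label{ex:nem}
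Let $\sigma:\overline\cO\times\mathbb R^3\times E\to\mathbb R^3$ be Borel, and $C^1$ in its first two arguments. With $L$ as above, suppose
\[
|\sigma|+|\nabla_3\sigma|\le L(\xi)(1+|u|),\qquad|\partial_u\sigma|\le L(\xi).
\]
Suppose also that $(\sigma_1,\sigma_2)\cdot\bm n=0$ on $\Gamma_l$ whenever $v\cdot\bm n=0$. Then $G(u,\xi)=P_H\sigma(\cdot,u(\cdot),\xi)$ takes values in $V$. By the chain rule and the properties of $P_H$, it satisfies both assumptions with envelope $CL$. For instance, take $\sigma=L(\xi)(m(z)v,0)$ with $m$ smooth and nonconstant. If $v$ is independent of $z$, then $\widetilde v=0$ and $\widetilde{G_1}=L\widetilde mv$, so \eqref{eq:SLS} fails unless $L=0$.
\end{example}

\begin{remark}
The integrability condition on $L$ is the classical one from finite dimensions; see \cite[Chapter~10]{BD}. It cannot be relaxed. Let $G=L(\xi)\psi$ with $0\ne\psi\in V$, $0\le L\in L^2(\nu)$ and $\int_{\{L>1\}}e^{\lambda L}\dd\nu=\infty$. Then $\nu(L\ge1/\eps)\ge e^{-2\lambda/\eps}$ along a sequence $\eps\to0$. Along it, the closed set of paths with a jump of size at least $\|\psi\|_V$ eventually has probability at least $e^{-2\lambda/\eps}$. So the upper bound fails for any rate function that is infinite on discontinuous paths.
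\end{remark}

\subsection{The skeleton equation}
For a control $g$ put
\[
F_g(u)(t)=\int_EG(u,\xi)(g(t,\xi)-1)\,\nu(\mathrm d\xi),\qquad a_g(t)=\int_EL(\xi)|g(t,\xi)-1|\,\nu(\mathrm d\xi).
\]
The skeleton equation is
\begin{equation}\label{eq:skel}
u'+Au+B(u)+R(u)=F_g(u),\qquad u(0)=u_0 .
\end{equation}
Let $S^N=\{g:\cL(g)\le N\}$ for real $N>0$. We write $g_n\rightharpoonup g$ if $\iint q(g_n-g)\dd\nu\dd t\to0$ for every Borel $q$ such that $|q|$ is bounded by a multiple of $L$. The following facts are variants of those in \cite[Section~3]{BCD}.

\begin{lemma}\label{lem:entropy}
Let $N>0$.
\begin{enumerate}
\item The family $\{a_g:g\in S^N\}$ is bounded and uniformly integrable in $L^1(0,\cT)$.
\item If $0\le q_m\le CL$ and $q_m\to0$ pointwise, then $\sup_{g\in S^N}\iint q_m|g-1|\dd\nu\dd t\to0$.
\item Every sequence in $S^N$ has a subsequence with $g_n\rightharpoonup g$ and $\cL(g)\le\liminf\cL(g_n)$.
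\end{enumerate}
\end{lemma}
\begin{proof}
Let $l^*(s)=e^s-1-s$. Young's inequality gives $\lambda q|g-1|\le l(g)+l^*(\lambda q)$ for $q\ge0$ and $\lambda>0$. Hence
\[
\iint q|g-1|\dd\nu\dd t\le\frac N\lambda+\frac1\lambda\iint l^*(\lambda q)\dd\nu\dd t .
\]
Also $l^*(\lambda L)\in L^1(\nu)$ for every $\lambda$. Taking $q=\one_J(t)L$ for Borel sets $J$ gives (1). Dominated convergence followed by $\lambda\to\infty$ gives (2).

For (3), the sets $[0,\cT]\times\{1/m\le L\le m\}$ have finite measure, and $l$ is superlinear. The Dunford--Pettis theorem and a diagonal argument give a subsequence converging weakly in $L^1$ on each of them to some $g$. Set $g=1$ where $L=0$. Convexity gives the entropy bound. Applying (2) to $|q|\one_{\{L\notin[1/m,m]\}}$ gives $g_n\rightharpoonup g$.
\end{proof}

By (1), $F_g$ satisfies \eqref{eq:Floc}. Thus $u^g$ is defined by Lemma \ref{lem:local}. We set $\cE_\cT(u^g)=\infty$ when $g$ is explosive.

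\begin{lemma}[Comparison]\label{lem:compare}
Given $N,r>0$ and $\rho\in(0,1)$, there is $\delta>0$ with the following property. Let $g\in S^N$, $t\le\cT$ and $X,U,Y\in\Upsilon_t$. Suppose that $y=X-U-Y$ satisfies
\begin{equation}\label{eq:y}
y'+Ay+B(X)-B(U)+R(X-U)=F_g(X)-F_g(U),\qquad y(0)=0 .
\end{equation}
If $\cE_t(Y)\le\delta$ and $\min\{\cE_t(X),\cE_t(U)\}\le r$, then $\cE_t(X-U)\le\rho$.
\end{lemma}
\begin{proof}
By \eqref{eq:lin}, $y\in\cX_t$. Take $\delta\le\rho/2$, and let $s\le t$ satisfy $\cE_s(y)\le1$. Then $\cE_s(X),\cE_s(U)\le r+2$. Constants below depend on $N$ and $r$, but not on $g$, $s$ or the paths. Write
\[
B(X)-B(U)+R(X-U)=B(U+y)-B(U)+R(y)+e,\qquad e=B(X)-B(X-Y)+R(Y).
\]
By \eqref{eq:B1} and \eqref{eq:star}, $\|e\|_{L^2(0,s;H)}\le C\delta$. Testing with $y$ and using \eqref{eq:B3} gives
\[
\frac{\mathrm d}{\mathrm dt}|y|_2^2+\|y\|_V^2\le C(1+|U|_*^4+a_g)|y|_2^2+|e|_2^2+Ca_g\delta^2 .
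\]
Hence $\|y\|_{L^2(0,s;V)}\le C\delta$.

Next, $|B(U+y)-B(U)|_2\le C(|U|_*+|y|_*)\|y\|_V^{1/2}|Ay|_2^{1/2}$ and $\|F_g(X)-F_g(U)\|_V\le Ca_g$. The $V$ energy identity gives
\[
\frac{\mathrm d}{\mathrm dt}\|y\|_V^2+|Ay|_2^2\le C(1+|U|_*^4+|y|_*^4)\|y\|_V^2+C|e|_2^2+Ca_g\|y\|_V .
\]
Split the last term according to whether $a_g\le\lambda$. Gr\"onwall's inequality yields
\[
\cE_s(y)^2\le C\Big(\delta^2+\lambda\delta+\sup_{g\in S^N}\int_{\{a_g>\lambda\}}a_g\dd t\Big).
\]
By Lemma \ref{lem:entropy}(1), we can choose $\lambda$ and then $\delta$ to make this at most $\rho^2/4$. The function $s\mapsto\cE_s(y)$ is continuous and starts at zero, so it never reaches $1$. Thus $\cE_t(y)\le\rho/2$, and the claim follows.
\end{proof}

\subsection{The first continuity lemma}
\begin{lemma}\label{lem:first}
Let $N,r>0$.
\begin{enumerate}
\item If $g_n\rightharpoonup g$ in $S^N$ and $u^g\in\cX_t$, then $u^{g_n}$ exists on $[0,t]$ for large $n$, and $\cE_t(u^{g_n}-u^g)\to0$.
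\item The set $\mathcal K_{N,r}=\{u^g:g\in S^N,\ \cE_\cT(u^g)\le r\}$ is compact in $\cX_\cT$.
\item We have $c_*>0$. If $N<c_*$, then $\sup_{g\in S^N}\cE_\cT(u^g)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $U=u^g$, and let $Y_n'+AY_n=F_{g_n}(U)-F_g(U)$ with $Y_n(0)=0$. Apply Lemma \ref{lem:entropy}(2) with $q_m=\one_{[0,t]}\|(\mathrm{Id}-P_m)G(U,\xi)\|_V$. By \eqref{eq:lin}, $\sup_n\cE_t((\mathrm{Id}-P_m)Y_n)\to0$ as $m\to\infty$. If $A\phi=\lambda\phi$, then
\[
\langle Y_n(s),\phi\rangle=\int_0^s\!\int_Ee^{-\lambda(s-s')}\langle G(U(s'),\xi),\phi\rangle(g_n-g)\dd\nu\dd s'\to0
\]
for each $s\le t$. These functions are equicontinuous by Lemma \ref{lem:entropy}(1), so they converge uniformly. Hence $\cE_t(Y_n)\to0$. The paths $u^{g_n},U,Y_n$ satisfy \eqref{eq:y} with control $g_n$, on each interval $[0,s]\subset[0,t]$ on which $u^{g_n}$ exists. Lemmas \ref{lem:compare} and \ref{lem:local} give (1).

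(2) Let $g_n\in S^N$ and $\cE_\cT(u^{g_n})\le r$. Pass to a subsequence with $g_n\rightharpoonup g\in S^N$. By (1), $\cE_t(u^g)\le r$ throughout the existence interval of $u^g$. So $g$ is regular, and $u^{g_n}\to u^g\in\mathcal K_{N,r}$.

(3) Suppose $g_n$ are explosive and $\cL(g_n)\to0$. By Lemma \ref{lem:entropy}(3), a subsequence converges to $g=1$. This control is regular by Corollary \ref{cor:glob}, which contradicts (1). If $N<c_*$, then all controls in $S^N$ are regular. By (1) and Lemma \ref{lem:entropy}(3), their solutions form a compact subset of $\cX_\cT$.
\end{proof}

\subsection{A variational representation and the second continuity lemma}
Let $\bar\eta$ be the canonical Poisson random measure on $[0,\cT]\times E\times[0,\infty)$ with intensity $\mathrm dt\otimes\nu\otimes\mathrm dr$, with its augmented filtration. For predictable $\varphi\ge0$, let $\eta^\varphi$ be the image in $[0,\cT]\times E$ of $\one_{\{r\le\varphi(t,\xi)\}}\bar\eta$. Put $\tilde\eta^\varphi=\eta^\varphi-\varphi\dd t\dd\nu$. By Remark \ref{rk:map}, $u^\eps=\mathcal G^\eps(\eta^{1/\eps})$ for a Borel map $\mathcal G^\eps$.

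Fix compact sets $K_m\uparrow E$. Let $\mathcal A_b$ consist of the predictable $\varphi$ such that, for some $m$, we have $1/m\le\varphi\le m$ for marks in $K_m$ and $\varphi=1$ for all other marks. Write $X^{\eps,\varphi}=\mathcal G^\eps(\eta^{\varphi/\eps})$. We use two known results.

First, for every bounded Borel function $\mathfrak f$ on $\Upsilon_\cT$,
\begin{equation}\label{eq:var}
-\eps\log\EE\,e^{-\mathfrak f(u^\eps)/\eps}=\inf_{\varphi\in\mathcal A_b}\EE\big[\cL(\varphi)+\mathfrak f(X^{\eps,\varphi})\big].
\end{equation}
This is the representation of \cite[Theorem~2.1]{BDM}, in the form with bounded controls given in \cite[Theorem~8.12]{BD}.

Second, for $\varphi\in\mathcal A_b$ there is an equivalent probability measure under which $\eta^{\varphi/\eps}$ is a Poisson random measure with intensity $\eps^{-1}\mathrm dt\otimes\nu$ \cite[Theorem~6.1]{BPZ}. Under that measure, $X=X^{\eps,\varphi}$ is the solution driven by $\eta^{\varphi/\eps}$. Its stochastic integral is the limit in probability, under either measure, of the pathwise integrals over $K_m$. Changing the compensator in these integrals shows that, under $\PP$,
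\begin{equation}\label{eq:controlled}
\mathrm dX+(AX+B(X)+R(X))\dd t=F_\varphi(X)\dd t+\eps\int_EG(X(t-),\xi)\,\tilde\eta^{\varphi/\eps}(\mathrm dt,\mathrm d\xi).
\end{equation}

\begin{lemma}\label{lem:second}
Let $N,r>0$ and $\rho\in(0,1)$. There are events $\Omega^{\eps,\varphi}$ with $\inf_{\varphi\in\mathcal A_b}\PP(\Omega^{\eps,\varphi})\to1$ as $\eps\to0$, on which the following holds. If
\[
\cL(\varphi)\le N\qquad\text{and}\qquad\min\{\cE_\cT(X^{\eps,\varphi}),\cE_\cT(u^\varphi)\}\le r,
\]
then the realized control $\varphi$ is regular and $\cE_\cT(X^{\eps,\varphi}-u^\varphi)\le\rho$.
\end{lemma}
\begin{proof}
Write $X=X^{\eps,\varphi}$ and put
\[
\tau=\inf\Big\{t:\|X(t)\|_V>r+2\ \text{ or }\int_0^t\!\int_El(\varphi)\dd\nu\dd s>N\Big\}\wedge\cT .
\]
The control equal to $\varphi$ up to $\tau$ and to $1$ afterwards lies in $S^N$. Let $Y$ solve
\[
\mathrm dY+AY\dd t=\eps\int_E\one_{(0,\tau]}G(X_-,\xi)\dd\tilde\eta^{\varphi/\eps},\qquad Y(0)=0 .
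\]
Split $Y=Y^1+Y^2$ according to whether $L(\xi)\le\lambda$ or $L(\xi)>\lambda$. Estimate \eqref{eq:conv}, applied to $\bar\eta$, gives
\[
\EE\,\cE_\cT(Y^1)^2\le C\eps\,\EE\int_0^\tau\!\int_{\{L\le\lambda\}}L^2\varphi\dd\nu\dd t
\le C\eps\Big(\cT\int_EL^2\dd\nu+\lambda\sup_{g\in S^N}\int_0^\cT a_g\dd t\Big).
\]
The process $Y^2$ is driven by a $V$-valued measure of finite variation. By \eqref{eq:lin}, applied to each atom and to the compensator, $\cE_\cT(Y^2)$ is at most a constant times this variation. Thus
\[
\EE\,\cE_\cT(Y^2)\le C\,\EE\int_0^\tau\!\int_{\{L>\lambda\}}L\varphi\dd\nu\dd t
\le C\sup_{g\in S^N}\int_0^\cT\!\int_{\{L>\lambda\}}L(1+|g-1|)\dd\nu\dd t .
\]
The last expression tends to zero as $\lambda\to\infty$, by Lemma \ref{lem:entropy}(2). So $\cE_\cT(Y)\to0$ in probability as $\eps\to0$, uniformly in $\varphi$. Define $\Omega^{\eps,\varphi}=\{\cE_\cT(Y)\le\delta\}$, with $\delta$ from Lemma \ref{lem:compare}.

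Fix an outcome in this event with $\cL(\varphi)\le N$. By \eqref{eq:controlled}, the paths $X,u^\varphi,Y$ satisfy \eqref{eq:y} on $[0,\tau]$, as long as $u^\varphi$ exists. If $\cE_\cT(u^\varphi)\le r$, then Lemma \ref{lem:compare} gives $\cE_\tau(X-u^\varphi)\le\rho$. Hence $\|X(\tau)\|_V\le r+1$, and right continuity forces $\tau=\cT$. If instead $\cE_\cT(X)\le r$, then $\tau=\cT$. Lemma \ref{lem:compare} bounds $u^\varphi$ throughout its existence interval, so $\varphi$ is regular and the estimate holds on $[0,\cT]$.
\end{proof}

\subsection{Proofs of the large deviation theorems}
\begin{proof}[Proof of Theorem \ref{th:threshold}]
Lemma \ref{lem:first}(3) gives $c_*>0$. If $\phi_n\to\phi$ in $\Upsilon_\cT$ and $I(\phi_n)<N$, then all $\phi_n$ lie in one compact set $\mathcal K_{N,r}$. Hence $I(\phi)\le N$, and $I$ is lower semicontinuous.

(1) Let $g$ be regular with $u^g\in\mathsf O$. Put $g_m=(g\vee m^{-1})\wedge m$ for marks in $K_m$, and $g_m=1$ otherwise. Then $g_m\in\mathcal A_b$, $\cL(g_m)\le\cL(g)$ and $|g_m-1|\le|g-1|$. Dominated convergence gives $g_m\rightharpoonup g$. By Lemma \ref{lem:first}(1), we can fix $m$ such that $g_m$ is regular and $u^{g_m}\in\mathsf O$. By Lemma \ref{lem:second}, $\PP(X^{\eps,g_m}\notin\mathsf O)\to0$. Use \eqref{eq:var} with $\mathfrak f=N\one_{\mathsf O^c}$ and $N>\cL(g)$:
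\[
\limsup_{\eps\to0}\,-\eps\log\big(\PP(u^\eps\in\mathsf O)+e^{-N/\eps}\big)\le\cL(g).
\]
Since $N>\cL(g)$, the exponential term can be omitted. Taking the infimum over $g$ proves (1).

(2) Let $0<N<I(\mathsf C)$, and suppose that $N<c_*$ or that $\mathsf C$ is bounded. In the first case choose $r\ge\sup_{g\in S^N}\cE_\cT(u^g)$. In the second choose $r\ge\sup_{\mathsf C}\cE_\cT$. The compact set $\mathcal K_{N,r+1}$ is disjoint from $\mathsf C$, and $\mathsf C$ is closed for the norm $\cE_\cT$. So their distance in this norm exceeds some $\rho\in(0,1)$. By Lemma \ref{lem:second},
\[
\sup_{\varphi\in\mathcal A_b}\PP\big(\cL(\varphi)\le N,\ X^{\eps,\varphi}\in\mathsf C\big)\to0 .
\]
Take $\mathfrak f=N\one_{\mathsf C^c}$. Outside the displayed event, $\cL(\varphi)+\mathfrak f(X^{\eps,\varphi})\ge N$. Since $\PP(u^\eps\in\mathsf C)\le\EE e^{-\mathfrak f(u^\eps)/\eps}$, formula \eqref{eq:var} gives $\limsup\eps\log\PP(u^\eps\in\mathsf C)\le-N$. This proves (2).

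(3) Let $N<c_*$. By Lemma \ref{lem:first}(3), $I(\{\cE_\cT\ge r\})\ge N$ for large $r$. By (2), both limits are at most $-c_*$. Conversely, let $g$ be explosive and let $r>0$. Choose $t$ before the explosion with $\cE_t(u^g)>r$, and replace $g$ by $1$ after $t$. The new control is regular by Corollary \ref{cor:glob}, and its entropy is at most $\cL(g)$. Hence $I(\{\cE_\cT>r\})\le c_*$ for every $r$. Now apply (1).

(4) Suppose $c_*=\infty$. Then (1) and (2) are the large deviation bounds. The closed set $\{I\le N\}$ is contained in some $\mathcal K_{N+1,r}$, so $I$ is good. Conversely, the infimum of any good rate function over $\{\cE_\cT\ge r\}$ tends to infinity with $r$. If the upper bound holds with such a function, then (3) gives $c_*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ldp}]
By Assumptions \ref{as:L} and \ref{as:S}, $F_g$ satisfies Corollary \ref{cor:glob}(2) with $a=Ca_g$. Every control is therefore regular, and Theorem \ref{th:threshold}(4) applies.
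\end{proof}

\section{An explosive control of finite entropy}\label{sec:fail}
We prove Theorem \ref{th:fail}. The temperature is zero throughout, and we identify $v$ with $(v,0)$. We first prescribe an exploding path, and then choose $G$ and $g$ so that it solves \eqref{eq:skel} exactly.

\subsection{The building blocks}
Let $\mathbb B$ be the open unit disc and let $J\Subset(-h,0)$ be an open interval. Fix real profiles as follows:
\begin{itemize}
\item $0\ne\chi\in C_c^\infty(\mathbb B)$ and $0\ne\zeta\in C_c^\infty(J)$;
\item $\gamma\in C_c^\infty(-h,0)$ with $\gamma=1$ on $J$;
\item $\beta\in C_c^\infty(\mathbb B;\mathbb R^2)$ with $\dv\beta=0$ and $\beta=\bm e_2$ on $\operatorname{supp}\chi$.
\end{itemize}
For $\beta$ one can take the perpendicular gradient of a cutoff of $y_1$. For $k\ge k_0$ put
\[
\ell_k=2^{-k^2},\qquad M_k=2^k,\qquad\delta_k=k^{-4},\qquad K_k=\delta_k^{-2},\qquad\tau_k=\ell_k^2/M_k .
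\]
Let $t_{k_0}=0$, $t_{k+1}=t_k+\tau_k$ and $t^*=\lim t_k$. Take $k_0$ so large that $t^*<\cT$ and that $\cD$ contains disjoint discs $\cD_k$ of radius $\ell_k$, with centres $x^k$. Constants below do not depend on $k$, and we omit this index when it is fixed.

With $y=(x-x^k)/\ell$, $q(y)=\chi(y)\cos(Ky_1)$ and $m(z)=\zeta(z)\cos(z/\ell)$, define
\begin{gather*}
\bm a=\delta^3M\,q(y)\gamma'(z)\,\bm e_1,\qquad\bm b=\delta M\,\beta(y)m(z),\qquad
\bm c=\tfrac13\delta^4M\ell\,(\partial_1q)(y)m'(z)\,\bm e_2 .
\end{gather*}
These fields are smooth and compactly supported in the column $\cD_k\times(-h,0)$. We have $\overline{\bm a}=\overline{\bm c}=0$ and $\dv\bm b=0$, so all three lie in $\DA$. Moreover,
\[
\Phi(\bm a)=-\delta^3M\ell^{-1}(\partial_1q)\gamma,\qquad\Phi(\bm b)=0,\qquad\Phi(\bm c)=-\tfrac13\delta^4M(\partial_1\partial_2q)m .
\]
The choice of $\beta$ and $\gamma$ gives the key identity
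\begin{equation}\label{eq:key}
\tau\,\Phi(\bm a)\bm b_z=-3\bm c .
\end{equation}

\begin{lemma}\label{lem:read}
For $k_0$ large, the linear functionals $\lambda_k(u)=\langle v,\bm c_k\rangle/|\bm c_k|_2^2$ satisfy $\lambda_k(\bm a_k+\bm b_k+\bm c_k)=1$ and
\begin{equation}\label{eq:read}
|\lambda_k(u)|\le CM_k^{-1}|\nabla v|_2,\qquad
|\lambda_k(u)|\le C\delta_k^{-2}M_k^{-1}\ell_k^{-2/p}|\widetilde v|_p,\quad2\le p<\infty .
\end{equation}
\end{lemma}
\begin{proof}
We have $\bm a\cdot\bm c=0$, and $\langle\bm b,\bm c\rangle=0$ because $\int mm'\dd z=0$. This gives the first claim. By the Riemann--Lebesgue lemma, as $k\to\infty$,
\[
K^{-2}\int|\partial_1q|^2\dd y\to\tfrac12\int\chi^2\dd y,\qquad\ell^2\int|m'|^2\dd z\to\tfrac12\int\zeta^2\dd z .
\]
Hence $|\bm c|_2^2\asymp\delta^4M^2\ell^2$. Now $\bm c$ is the $x_1$ derivative of $\frac13\delta^4M\ell^2qm'\bm e_2$, whose $L^2$ norm is at most $C\delta^4M\ell^2$. Integration by parts gives the first bound. The second follows from $\langle v,\bm c\rangle=\langle\widetilde v,\bm c\rangle$ and $|\bm c|_{p'}\le C\delta^2M\ell^{2-2/p}$.
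\end{proof}

\subsection{The exploding path and its residual}
For $0\le t<t^*$ put
\[
s_k(t)=\min\{1,(t-t_k)_+/\tau_k\},\qquad u_k=s_k(\bm a_k+\bm b_k)+s_k^3\bm c_k,\qquad u=\sum_{k\ge k_0}u_k .
\]
The sum is finite on each $[0,t]$ with $t<t^*$. Thus $u\in\cX_t$ and $u(0)=0$. The columns are disjoint, so $B(u)=\sum_kB(u_k)$ and
\begin{equation}\label{eq:on}
\lambda_k(u(t))=1\qquad\text{for }t_{k+1}\le t<t^* .
\end{equation}
By \eqref{eq:read}, $\|u(t)\|_V\ge c\,2^k$ for these $t$. Hence $\|u(t)\|_V\to\infty$ as $t\uparrow t^*$.

\begin{lemma}\label{lem:residual}
On $[0,t^*)$ we have $u_k'+Au_k+B(u_k)+R(u_k)=\sum_{j=0}^7\theta_{k,j}(t)\psi_{k,j}$. Here $\theta_{k,j}$ vanishes outside $[t_k,t^*)$, $\psi_{k,j}\in V$ has zero temperature component, and for $2\le p<\infty$,
\begin{equation}\label{eq:write}
0\le\theta_{k,j}\le\tau_{k+1}^{-1},\quad\int\theta_{k,j}\dd t\le1,\quad
\|\psi_{k,j}\|_V\le C\delta_kM_k,\quad|\psi_{k,j}|_p\le C_pM_k\ell_k^{2/p}.
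\end{equation}
\end{lemma}
\begin{proof}
For a smooth field $\phi$ compactly supported in the column, write $\phi=O(\mu)$ if $|\partial^i\phi|\le C_i\mu(K/\ell)^{|i|}$ for every multi-index $i$. Such bounds multiply under products. The column has volume $C\ell^2$, so
\begin{equation}\label{eq:size}
\phi=O(\mu)\quad\Longrightarrow\quad\|P_H\phi\|_V\le C\mu K,\qquad|P_H\phi|_p\le C_p\mu\ell^{2/p}.
\end{equation}
From the definitions,
\begin{gather*}
\bm a,\ \bm a_z=O(\delta^3M),\qquad\bm b,\ \bm c,\ \Phi(\bm c)=O(M),\\
\Phi(\bm a),\ \bm b_z=O(\delta M/\ell),\qquad\bm c_z=O(\delta^2M/\ell).
\end{gather*}
Since $\tau=\ell^2/M$, for any $\phi,\hat\phi\in\{\bm a,\bm b,\bm c\}$ we get
\begin{equation}\label{eq:errors}
\begin{gathered}
\tau\Delta_3\phi=O(K^2),\qquad\tau f\phi^\perp=O(\ell^2),\qquad\tau(\phi\cdot\nabla)\hat\phi=O(MK\ell),\\
\tau\Phi(\bm a)\bm a_z=O(M\ell),\qquad\tau\Phi(\bm c)\phi_z=O(M\ell),\qquad\tau\Phi(\bm a)\bm c_z=O(\delta^3M).
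\end{gathered}
\end{equation}
As $\delta^3M=k^{-12}2^k$, $K=k^8$ and $\ell=2^{-k^2}$, every term in \eqref{eq:errors} is $O(\delta^3M)$. Since $\Phi(\bm b)=0$, the only interaction missing from this list is \eqref{eq:key}.

On $[t_k,t_{k+1})$, with $s=s_k(t)$, we have $\tau u_k'=\bm a+\bm b+3s^2\bm c$. By \eqref{eq:key}, the last term cancels $\tau s^2\Phi(\bm a)\bm b_z$. Therefore
\[
\tau\big(u_k'+Au_k+B(u_k)+R(u_k)\big)=\sum_{j=0}^6s^j\psi_{k,j},
\]
where $\psi_{k,0}=\bm a+\bm b$, and each $\psi_{k,j}$ with $j\ge1$ is the projection of a field that is $O(\delta^3M)$. The bounds on $\psi_{k,j}$ for $j\ge1$ follow from \eqref{eq:size} and $\delta^3K=\delta$. For $j=0$ they follow from $|\bm a+\bm b|\le CM$ and $|\nabla_3(\bm a+\bm b)|\le C\delta M/\ell$. Set $\theta_{k,j}=\tau_k^{-1}s_k^j\one_{[t_k,t_{k+1})}$ for $j\le6$.

On $[t_{k+1},t^*)$ the field $u_k$ is constant in time. By \eqref{eq:key} and \eqref{eq:errors}, its residual is the projection of a fixed field that is $O(M/\tau_k)$. Let $\psi_{k,7}$ be this residual multiplied by $t^*-t_{k+1}$, and put $\theta_{k,7}=(t^*-t_{k+1})^{-1}\one_{[t_{k+1},t^*)}$. We have $\tau_{k+1}\le t^*-t_{k+1}\le2^{-4k}\tau_k$. So $\psi_{k,7}$ is also the projection of a field that is $O(\delta^3M)$, and \eqref{eq:write} follows.
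\end{proof}

\subsection{Proof of Theorem \ref{th:fail}}
Let $E=\{(k,j):k\ge k_0,\ 0\le j\le7\}$, with the discrete topology, and let $\nu(\{(k,j)\})=2^{-k}$. With the convention $\lambda_{k_0-1}\equiv1$, define
\[
G(u,(k,j))=\delta_k^{-1}\lambda_{k-1}(u)\,\psi_{k,j},\qquad g(t,(k,j))=1+2^k\delta_k\theta_{k,j}(t).
\]

\emph{The coefficient.} For the eight marks with $k=k_0$, $G$ is a constant element of $V\cap L^p$, for every finite $p$. For $k>k_0$ it is linear in $v$. By \eqref{eq:read} and \eqref{eq:write},
\[
\|G(u,(k,j))\|_V\le C|\nabla v|_2,\qquad
|G(u,(k,j))|_p\le C_p\,k^{12}\,2^{-(4k-2)/p}\,|\widetilde v|_p\le C_p'|\widetilde v|_p .
\]
The case $p=2$ gives a uniform Lipschitz bound in $H$. Thus Assumption \ref{as:L} holds with constant $L$, and the stated $L^p$ bounds hold.

\emph{The entropy.} For $s\ge0$ we have $l(1+s)\le s\log(1+s)$. By \eqref{eq:write},
\[
\cL(g)\le\sum_{k,j}\delta_k\log\big(1+2^k\tau_{k+1}^{-1}\big)\int\theta_{k,j}\dd t\le C\sum_{k\ge k_0}k^{-4}k^2<\infty .
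\]

\emph{The equation.} For $k>k_0$, \eqref{eq:on} gives $\lambda_{k-1}(u(t))=1$ wherever $\theta_{k,j}(t)\ne0$. For $k=k_0$ this holds by convention. By Lemma \ref{lem:residual}, on $[0,t^*)$,
\[
F_g(u)=\sum_{k,j}\theta_{k,j}\psi_{k,j}=u'+Au+B(u)+R(u).
\]
By uniqueness, $u=u^g$. Since $u$ explodes at $t^*<\cT$, we conclude that $c_*\le\cL(g)<\infty$. The remaining assertions follow from Theorems \ref{th:global} and \ref{th:threshold}(4). \qed

\begin{remark}
If $a_g\in L^2(0,\cT)$, the energy inequality gives $\int a_g(1+\|u^g\|_V)\dd t<\infty$, and the proof of Corollary \ref{cor:glob} shows that $g$ is regular. Controls for Wiener noise are always square integrable in time. Under the same growth bounds, the explosion above therefore has no Gaussian analogue.
\end{remark}

\end{document}
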